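\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[Joint distribution of degrees in hyperbolic random graphs]{On the joint distribution of degrees in random graphs on spaces of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the binomial model of Krioukov et al., in which $N$ random points of the hyperbolic plane are joined with probabilities that depend on their distance and on an inverse temperature $\beta$. A second parameter $\tau$ governs the radial distribution. For $\beta>1$ and $\tau>1$, Fountoulakis proved that the degree of a vertex is asymptotically mixed Poisson and that any fixed number of degrees are asymptotically independent. We determine exactly how many vertices this limit theorem can accommodate. The degrees of $m$ given vertices are within total variation distance $o(1)$ of $m$ independent copies of the mixed Poisson limit if and only if $m=o(\min\{M_N,N^{2\beta-2}\})$, where $M_N$ equals $N$, $N/\log N$ or $N^{2-2/\tau}$ according as $\tau>2$, $\tau=2$ or $\tau<2$.

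We then remove both restrictions on the parameters. For all $\beta>0$ and $\tau>0$ we give an explicit $M_N$ such that $m$ degrees are asymptotically independent if and only if $m=o(M_N)$. When $m/M_N\to\infty$, their joint law is asymptotically singular to every product measure.
\end{abstract}

\maketitle

\section{Introduction}

Random geometric graphs go back to Gilbert~\cite{Gil}, and their Euclidean theory is presented in the monograph of Penrose~\cite{Pen}. Krioukov et al.~\cite{KPKVB} proposed placing the vertices on a space of negative curvature, as a model for networks that combine clustering with a power-law degree distribution. For the version of their model at positive temperature, the power law was proved by Fountoulakis~\cite{F12} (see also~\cite{F15}), who identified the limiting degree of a vertex as a mixed Poisson variable.

When a power law is fitted to the degrees of some vertices of a network, these degrees are usually treated as an independent sample. In a hyperbolic random graph they are dependent: the chosen vertices may be adjacent, they share neighbours, and all of them feel the same few hubs. How many degrees can be observed before the dependence becomes visible? We answer this question for all values of the parameters.

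\subsection{The binomial model on the hyperbolic plane}

Fix $\zeta,\alpha,\beta,\nu>0$ and define $R$ by $N=\nu e^{\zeta R/2}$. (In~\cite{F12}, $\nu=1$.) The vertices $1,\dots,N$ are placed at independent points $X_1,\dots,X_N$ of the hyperbolic plane of curvature $-\zeta^2$. Each point has a uniform angle and an independent radius with density
\[
\rho(r)=\frac{\alpha\sinh\alpha r}{\cosh\alpha R-1},\qquad 0\le r\le R .
\]
Given the points, each pair $\{i,j\}$ is independently an edge with probability $p(X_i,X_j)$, where
\[
p(x,y)=\frac1{1+\exp\left(\beta\zeta(d(x,y)-R)/2\right)}
\]
and $d$ is the hyperbolic distance. The regimes $\beta>1$, $\beta=1$ and $\beta<1$ are called \emph{cold}, \emph{critical} and \emph{hot}. We set
\[
\tau=2\alpha/\zeta,\qquad \gamma=\min\{\beta,1\}.
\]

\subsection{Results}

Let $D_i$ be the degree of vertex $i$. For $1\le m=m(N)\le N$, let $\Law_m$ be the law of $(D_1,\dots,D_m)$. Define $M=M_N$ by the following table.
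\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 & \beta>1 & \beta=1 & \beta<1\\ \hline
\tau>2\gamma & N & N/\log^{1/2}N & N^{(1+\beta)/2}\\
\tau=2\gamma & N/\log N & N/\log^{3/2}N & N^{(1+\beta)/2}/\log N\\
\gamma<\tau<2\gamma & N^{2-2/\tau} & N^{2-2/\tau}/\log^{1/2}N & N^{(1+\beta)/2-(2\beta-\tau)/\max\{\tau,1\}}\\
\tau=\gamma & \log^{3/2}N & \log^3N & N^{(1-\beta)/2}\log^{3/2}N\\
\tau<\gamma & N^{(1-\tau)/2} & N^{(1-\tau)/2} & N^{(1-\tau)/2}
\end{array}
\]

We begin with the range $\beta>1$, $\tau>1$. Let $\MP(F)$ be the mixed Poisson law with mixing distribution
\[
F(x)=1-(K/x)^\tau\quad(x\ge K),\qquad K=\frac{2\nu\tau}{(\tau-1)\beta\sin(\pi/\beta)} .
\]
Theorems 1.1 and 4.1 of~\cite{F12} state that $\Law_m\to\MP(F)^{\otimes m}$ for $m=1$ and for fixed $m$, respectively. Our first theorem gives the optimal range of $m$.

\begin{theorem}\label{thm:cold}
Let $\beta>1$ and $\tau>1$, and put $M'=\min\{M,N^{2\beta-2}\}$. Then
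\[
\dtv\left(\Law_m,\MP(F)^{\otimes m}\right)\to0\quad\text{if and only if}\quad m=o(M').
\]
If $m/M'\to\infty$, then this distance tends to $1$.
\end{theorem}

For instance, if $\tau>2$ and $\beta\ge3/2$, then any $o(N)$ degrees are indistinguishable from an independent sample of $\MP(F)$. The term $N^{2\beta-2}$ comes from the slow convergence of a single degree when $\beta$ is close to $1$. The threshold for independence itself is $M$, and this holds with no restriction on the parameters.

\begin{theorem}\label{thm:all}
Let $\beta>0$ and $\tau>0$.
\begin{enumerate}
\item[(i)] If $m=o(M)$, then $\dtv(\Law_m,\Law_1^{\otimes m})\to0$.
\item[(ii)] For every $\eps>0$ there is $c>0$ such that $\dtv(\Law_m,Q)\ge c$ for all large $N$, all $m\ge\eps M$ and all product probability measures $Q$ on $\mathbb{N}_0^m$.
\item[(iii)] If $m/M\to\infty$, then $\dtv(\Law_m,Q)\to1$ uniformly over all such $Q$.
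\end{enumerate}
\end{theorem}

The table is summarised by one formula: $M$ has the order of $\Lambda^{3/2}/\Gamma$. Here $\Lambda$ is the expected degree of a vertex on the boundary of the disc and $\Gamma$ is the expected number of common neighbours of two such vertices, after discarding hubs that are unlikely to exist. Informally, the positions of the other vertices shift all typical degrees together by about $\sqrt\Gamma$. The degree distribution has a lower edge at $\Lambda$, of width $\sqrt\Lambda$ and mass about $\Lambda^{-1/2}$. Hence $m$ observations locate this edge to within $\Lambda^{3/4}/\sqrt m$, and the shift becomes visible at $m\approx\Lambda^{3/2}/\Gamma$. Part (i) says that no statistic does better, even when the $m$ vertices span many edges.

For completeness we also describe the marginal $\Law_1$ outside the range of Theorem~\ref{thm:cold}. For $\tau>1$ the next statement is essentially contained in Theorems 1.3 and 1.4 of~\cite{F12}.

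\begin{theorem}\label{thm:one}
Suppose that $\beta\le1$ or $\tau\le1$, and let $\bar\Lambda$ be the expected degree of a vertex of radius $R$. If $\tau\ge\gamma$, then $\Pr[D_1>x\bar\Lambda]\to x^{-\tau/\gamma}$ for $x\ge1$. If $\tau<\gamma$, then $D_1/(\nu^\tau N^{1-\tau})$ converges in distribution to $\Upsilon(\mathcal T)$, where $\mathcal T$ is exponential with rate $\tau/2$ and
\[
\Upsilon(t)=\frac\tau\pi\int_0^\infty\!\!\int_0^\pi\frac{\sinh(\tau r/2)\,d\theta\,dr}{1+e^{-\beta t/2}(\cosh r-\sinh r\cos\theta)^{\beta/2}} .
\]
Moreover, $\Pr[\Upsilon(\mathcal T)>x]$ has order $1/x$ as $x\to\infty$.
\end{theorem}

\subsection{Earlier work on the disc model and the binomial model}

In the \emph{disc model}, the limit $\beta\to\infty$, two vertices are adjacent when their distance is at most $R$. For $\tau>1$, the number of its vertices of degree $k$ was determined by Gugelmann et al.~\cite{GPP} for $k$ up to a small power of $N$, and by Fountoulakis et al.~\cite{FHMS} for all $k$. Gassmann~\cite{Gas} described its largest degrees for all $\tau$. Fountoulakis and Yukich~\cite{FY} showed that the variance of the number of isolated vertices changes order at $\tau=2$. The same influence of the hubs appears in the first column of our table.

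For the binomial model, the mixed Poisson limit is now also part of the local limit theory of van der Hofstad et al.~\cite{HHM}. Non-rigorous calculations of the degree distribution at all temperatures can be found in~\cite{KPKVB,BKAZK}. We know of no earlier result on the joint law of the degrees of a growing number of given vertices in either model. Joint degree distributions have been studied when the edges are independent, for example by McKay and Wormald~\cite{MW}, Lin and Reinert~\cite{LR}, and Zhu et al.~\cite{ZXR}.

\subsection{Outline}

Section~\ref{sec:prelim} contains geometric estimates and some lemmas on mixtures of binomial laws. The latter use the Krawtchouk system and the Hoeffding expansion of a conditional degree distribution; such an expansion is also used by Lunde and Lahiri~\cite{LL} for sparse graphons. Section~\ref{sec:one} treats a single degree. In Section~\ref{sec:indep} we prove Theorem~\ref{thm:all}(i). As in information-theoretic proofs of finite de Finetti theorems~\cite{GK}, we combine the chain rule for entropy with exchangeability. To avoid a loss from the number of possible degrees, we expose the vertices from the centre outwards. Section~\ref{sec:corr} proves the lower bounds and completes the proof of Theorem~\ref{thm:cold}.

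\section{Preliminaries}\label{sec:prelim}

By rescaling distances we assume that $\zeta=1$, so $\alpha=\tau/2$. Put $L=e^{R/2}=N/\nu$. A point of radius $r$ has \emph{type} $t=R-r$ and \emph{weight} $w=e^{t/2}$. The letters $r,t,w$, with matching decorations, are always related in this way.

Fix a constant $a\ge2$. Let $W=aN^{1/\tau}$ if $\tau>1$ and $W=L$ if $\tau\le1$, and put $T=2\log W$. A vertex has type above $T$ with probability $\eps_0\le1/(aN)$. The \emph{truncated model} is the random graph conditioned on all types being at most $T$, an event of probability at least $1-1/a$. Its points are still independent. We write $\mu$ for their law and $f$ for the density of their type on $[0,T]$. \emph{Unless we refer to the original model, we work in the truncated one.} The laws $\Law_m$ always refer to the original model.

Throughout, $N$ is large. The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $\tau,\beta,\nu,a$. The definition of $\rho$ gives
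\begin{equation}\label{eq:f}
f(t)\asymp w^{-\tau}\min\{1,r\},\qquad |f'(t)|\lesssim f(t)/\min\{1,r\}.
\end{equation}

We use the Hellinger distance, $d_H^2(P,Q)=1-\int\sqrt{dP\,dQ}$. Its square is jointly convex, it is at most the $\chi^2$-divergence, and $d_H^2\le\dtv\le\sqrt2\,d_H$. As $1-d_H^2$ is multiplicative, $\dtv(P^{\otimes m},Q^{\otimes m})$ tends to $0$ if and only if $m\,d_H^2(P,Q)\to0$, and it tends to $1$ if $m\,d_H^2(P,Q)\to\infty$.

Let $\hat p(t,t')$ be the average of $p(x,y)$ over the relative angle of two points of types $t,t'$, and let
\[
h(x)=\frac1\pi\int_0^\pi\frac{d\theta}{1+(\sin(\theta/2)/x)^\beta}
=\frac2\pi\int_0^1\frac{dy}{\sqrt{1-y^2}\,(1+(y/x)^\beta)} .
\]
Put $\iota=1$ if $\beta=1$ and $\iota=0$ otherwise. The function $h$ is increasing and bounded, and
\begin{equation}\label{eq:h}
h(x)\sim C_\beta\, x^\gamma\log^\iota(e/x)\quad(x\to0),\qquad h(wx)\lesssim w^\gamma h(x)\quad(w\ge1,\ x>0),
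\end{equation}
with $C_\beta>0$. The first relation is elementary (see the proof of Lemma 2.4 in~\cite{F12}) and implies the second. The next lemma is a version of Lemmas 2.3 and 2.4 of~\cite{F12} that is valid on the whole disc.

\begin{lemma}\label{lem:kernel}
Let $x,y$ have weights $w,w'\le L$ and relative angle $\theta$, and put $\eta=(\max\{w,w'\}/L)^\gamma$. Then
\[
p(x,y)=\frac{e^{O(\eta)}}{1+\left(L\sin(\theta/2)/(ww')\right)^\beta},\qquad \hat p(t,t')=e^{O(\eta)}h(ww'/L).
\]
In particular, if one point keeps its angle and its type $t$ is replaced by any type at most $t+2$, then $p$ grows by at most a constant factor.
\end{lemma}

\begin{proof}
The law of cosines can be written as
\[
\cosh d=\cosh(r-r')\cos^2(\theta/2)+\cosh(r+r')\sin^2(\theta/2).
\]
Hence $|e^d-e^{r+r'}\sin^2(\theta/2)|\le2e^{|r-r'|}$. With $\xi=e^{(d-R)/2}$ and $\xi_0=L\sin(\theta/2)/(ww')$, this gives
\begin{equation}\label{eq:xi}
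|\xi-\xi_0|\le|\xi^2-\xi_0^2|^{1/2}\le\sqrt2\max\{w,w'\}/L\le\sqrt2 .
\end{equation}
Now $p=1/(1+\xi^\beta)$, and $\log(1+\xi^\beta)$ is H\"older continuous with exponent $\gamma$ on $[0,\infty)$.
\end{proof}

Define
\[
u(t)=\int_0^T\hat p(t,t')f(t')\,dt',\qquad u_2(t)=\int_0^T\hat p(t,t')^2f(t')\,dt',
\]
and set $\lambda(t)=Nu(t)$, $\Lambda=\lambda(0)$ and $\Gamma=Nu_2(0)$. Note that $u^2\le u_2\le u$.

Partition $[0,T]$ into intervals of length between $1$ and $2$, called \emph{layers}. For a layer $I$ with left endpoint $t_I$, put $\mu(I)=\int_If$, $\lambda_I=\lambda(t_I)$ and
\[
\eps_I=\frac{\mu(I)\,u_2(t_I)}{\sqrt{\lambda_I}\,u(t_I)},\qquad e_I=\int_{t_I}^T\hat p(t_I,t)f(t)\,dt .
\]
The functions $u$ and $u_2$ vary by bounded factors within a layer.

\begin{lemma}\label{lem:orders}
We have $\lambda(t)\gtrsim\Lambda\gtrsim1$ and $M\asymp\Lambda^{3/2}/\Gamma$. Consequently $\sqrt\Lambda\lesssim M\lesssim N/\sqrt\Lambda$. Moreover,
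\[
\sum_I\eps_I\lesssim\frac1M,\qquad\sum_Ie_I\lesssim\frac\Gamma\Lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f} and Lemma~\ref{lem:kernel}, $u(t)\asymp\int_1^Wh(wy/L)y^{-\tau-1}dy$, and the same holds for $u_2$ with $h^2$ in place of $h$. Using \eqref{eq:h} we obtain, uniformly for $t\le T$,
\begin{equation}\label{eq:orders}
\begin{aligned}
\tau>\gamma:&\quad \lambda(t)\asymp Nh(w/L)\asymp N^{1-\gamma}w^\gamma\log^\iota N, && \Gamma\asymp\frac{\Lambda^2}N\int_1^Wy^{2\gamma-\tau-1}dy;\\
\tau=\gamma:&\quad \lambda(t)\asymp N^{1-\gamma}w^\gamma\log^{1+\iota}(eL/w), && \Gamma\asymp N^{1-\tau};\\
\tau<\gamma:&\quad \lambda(t)\asymp N^{1-\tau}w^\tau, && \Gamma\asymp N^{1-\tau}.
\end{aligned}
\end{equation}
(If $\beta=1<\tau$, then $\log(eL/w)\asymp\log N$ for all $w\le W$.) Comparing with the table gives the first assertions. The bounds on $M$ follow from $\Lambda^2/N\le\Gamma\le\Lambda$.

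If $\tau<\gamma$, then $\sum\eps_I\lesssim\Lambda^{-1/2}\asymp1/M$, because $u_2\le u$. If $\tau\ge\gamma$, then $Nu_2(t)\lesssim w^{2\gamma}\Gamma$ by \eqref{eq:h}. Also $\lambda(t)\gtrsim\Lambda w^\gamma(1+t)^{-2}$, since $\log(eL)\le\log(eL/w)\log(ew)$. Therefore
\[
\sum_I\eps_I\lesssim\frac{\Gamma}{\Lambda^{3/2}}\int_0^\infty w^{\gamma/2-\tau}(1+t)^3dt\lesssim\frac1M .
\]

If $\tau>\gamma$, we sum the bound $\hat p(t_I,t)\lesssim e^{\gamma t_I/2}h(w/L)$ over the layers with $t_I\le t$. This gives
\[
\sum_Ie_I\lesssim\int w^\gamma h(w/L)f\,dt\asymp\frac N\Lambda\int h(w/L)^2f\,dt\asymp\frac\Gamma\Lambda .
\]
If $\tau\le\gamma$, then $\Gamma/\Lambda\gtrsim\log^{-2}N$, while each of the $O(\log N)$ layers has $e_I\lesssim\int h(w^2/L)f\,dt\lesssim h(L^{-1/2})+L^{-\tau/4}$.
\end{proof}

The next lemma shows that a positive fraction of the variance of a degree is due to the random choice of the edges, and that $u$ grows at a definite rate.

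\begin{lemma}\label{lem:reg}
Let $x$ have type $t\le T$ and let $X$ have law $\mu$. Then
\begin{enumerate}
\item[(i)] $u(t)\le1-c$ and $\Var p(x,X)\le(1-c)u(t)(1-u(t))$;
\item[(ii)] $|\partial_tp|\le\frac\beta2p(1-p)$, and $u'$ is absolutely continuous with $|u'|+|u''|\lesssim u$;
\item[(iii)] $u'(t)\gtrsim u(t)\min\{1,r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Var p(x,X)=u(1-u)-\int p(1-p)\,d\mu$, it suffices to show that
\begin{equation}\label{eq:soft}
\int p(x,y)(1-p(x,y))\,\mu(dy)\gtrsim u(t).
\end{equation}
Fix a type $t'\le R-t+2$, so that $z=ww'/L\le e$. By \eqref{eq:xi}, the angles with $p>1/2$ have measure $O(z)$. On the other hand, $p(1-p)\asymp1$ on a set of angles of measure $\gtrsim z$. If $z\le1/4$, take $\{2\le\xi_0\le3\}$. Otherwise take $\{\theta\ge\pi/2\}$, where $1/(2z)\le\xi\le1/z$. So the angular average of $p(1-p)$ is $\gtrsim\hat p(t,t')$. The types above $R-t+2$, if there are any, have mass $O(\mu([R-t,R-t+1]))$, and $\hat p(t,t')\asymp1$ for $t'\in[R-t,R-t+1]$. This proves \eqref{eq:soft}.

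(ii) We have $\partial_tp=\frac\beta2p(1-p)\,\partial_rd$ and $|\partial_rd|\le1$. The identity $\partial_r^2\cosh d=\cosh d$ gives $0\le\partial_r^2d\le\coth d$, so $|\partial_t^2p|\lesssim p\coth d$. On the part of the unit ball around $x$ that lies in the support of $\mu$, the density of $\mu$ with respect to area varies by a bounded factor. This part has area $\gtrsim1$, and $p\ge1/2$ on it. As $1/d$ is locally integrable in the plane, $\int p\coth d\,d\mu\lesssim u$.

(iii) Differentiating the law of cosines gives
\[
\cosh r'=\cosh r\cosh d-\sinh r\sinh d\;\partial_rd .
\]
If $\partial_rd\le1/2$, then $e^R\ge e^{r+d}/8$, and so $1-p\le e^{\beta(3-r)/2}$. Hence in all cases
\[
p(1-p)\,\partial_rd\ge\tfrac12p(1-p)-\tfrac32e^{\beta(3-r)/2}p .
\]
By \eqref{eq:soft}, we get $u'\gtrsim u$ when $r$ exceeds a suitable constant $r_0$.

The case $r\le r_0$ occurs only when $\tau\le1$, and then $T=R$. The law of cosines also yields $\partial_tp=\cos\theta\,\partial_{r'}p-\coth r'\sin\theta\,\partial_\theta p$. Put
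\[
J(r')=\frac1\pi\int_0^\pi p\cos\theta\,d\theta=-\frac1\pi\int_0^\pi\sin\theta\,\partial_\theta p\,d\theta
=\frac\beta{2\pi}\int_0^\pi p(1-p)\frac{\sinh r\sinh r'}{\sinh d}\sin^2\theta\,d\theta\ge0 .
\]
Integration by parts gives
\[
u'(t)=\int_0^R(J'+J\coth r')\rho\,dr'=\rho(R)J(R)+\int_0^R(\coth r'-\alpha\coth\alpha r')J\rho\,dr' .
\]
The last integral is non-negative because $\alpha\le1$. Finally $\rho(R)\ge\alpha$, and $J(R)\gtrsim r$ because $|d-R|\le r_0$ when $r'=R$.
\end{proof}

\subsection{Interlude: mixtures of binomial distributions}

Let $n=N-1$. For a function $g$ on the integers, put $\nabla g(k)=g(k-1)-g(k)$. Thus $1+p\nabla$ is convolution with the Bernoulli law of mean $p$. With $\delta_0$ the unit mass at $0$, and for $0<u<1$, let
\[
b_u=(1+u\nabla)^n\delta_0,\qquad\psi_{j,u}=\nabla^j(1+u\nabla)^{n-j}\delta_0,\qquad\|g\|_u^2=\sum_{k=0}^n\frac{|g(k)|^2}{b_u(k)} .
\]
So $b_u$ is the law $\Bin(n,u)$. We have $b_{u+x}=\sum_j\binom njx^j\psi_{j,u}$, and the binomial theorem gives $\langle b_{u+x},b_{u+y}\rangle_u=(1+xy/(u(1-u)))^n$. Comparing coefficients shows that the $\psi_{j,u}$ are orthogonal and gives the first of the identities
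\begin{equation}\label{eq:psi}
\binom nj\|\psi_{j,u}\|_u^2=(u(1-u))^{-j},\qquad\partial_u\psi_{j-1,u}=(n-j+1)\psi_{j,u}.
\end{equation}

\begin{lemma}\label{lem:bern}
Let $P_1,\dots,P_{n-1}\in[0,1]$ be independent with mean $u$, and suppose that the average of their variances is at most $(1-c)u(1-u)$. Then $q=\prod_i(1+P_i\nabla)\delta_0$ satisfies
\[
\E\|(1+u\nabla)q\|_u^2\le\frac1c,\qquad\E\|\nabla q\|_u^2\le\frac1{c^2nu(1-u)} .
\]
\end{lemma}

\begin{proof}
With sums over $J\subseteq\{1,\dots,n-1\}$,
\begin{equation}\label{eq:hoeff}
(1+u\nabla)q=\sum_J\prod_{i\in J}(P_i-u)\,\psi_{|J|,u},\qquad\nabla q=\sum_J\prod_{i\in J}(P_i-u)\,\psi_{|J|+1,u}.
\end{equation}
The random coefficients are orthogonal. By Maclaurin's inequality, the second moments of those with $|J|=j$ sum to at most $\binom{n-1}j((1-c)u(1-u))^j$. By \eqref{eq:psi}, the two expectations are therefore at most $\sum_j(1-c)^j$ and $\sum_j(j+1)(1-c)^j/(nu(1-u))$.
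\end{proof}

For a layer $I$, put
\[
\pi_I=\int_Ib_{u(t)}f(t)\,dt,\qquad\|g\|_I^2=\sum_{k=0}^n\frac{|g(k)|^2}{\pi_I(k)} .
\]
Thus $\pi_I(k)$ is the probability that a given vertex lies in $I$ and has degree $k$, and $\pi_*=\sum_I\pi_I$ is the law of its degree. We allow $g$ to take values in a Hilbert space with norm $|\cdot|$. The Cauchy--Schwarz inequality, applied for each $k$, gives
\begin{equation}\label{eq:CS}
\Big\|\int_Ig_tf(t)\,dt\Big\|_I^2\le\int_I\|g_t\|_{u(t)}^2f(t)\,dt .
\end{equation}
For smooth integrands we can gain a factor $\lambda_I^{-1/2}$ over this bound.

\begin{lemma}\label{lem:smooth}
Let $1\le j\le n$, and let $G$ be a Lipschitz function from $I$ to a Hilbert space such that $|G|^2+|G'|^2\le V(u(1-u))^j$ on $I$, where $u=u(t)$. Then, uniformly in $j$ and $I$,
\[
\binom nj\Big\|\int_IG(t)\psi_{j,u(t)}f(t)\,dt\Big\|_I^2\lesssim\frac{V\mu(I)}{\sqrt{\lambda_I}} .
\]
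\end{lemma}

\begin{proof}
Let $\chi:I\to[0,1]$ be one of the piecewise linear functions specified below, which vanish at both ends of $I$. By \eqref{eq:psi} and integration by parts,
\[
\int_IG\psi_{j,u}f\,dt=\int_I(1-\chi)G\psi_{j,u}f\,dt-\frac1{n-j+1}\int_I\Big(\frac{\chi Gf}{u'}\Big)'\psi_{j-1,u}\,dt .
\]
Write $\bar r=\min\{1,r\}$. By \eqref{eq:f} and Lemma~\ref{lem:reg},
\[
|(\chi Gf/u')'|\lesssim\frac f{u\bar r}\Big(|\chi'|+\frac\chi{\bar r}\Big)(|G|+|G'|).
\]
Since $j(n-j+1)\ge n$, we also have $\binom nj(n-j+1)^{-2}\|\psi_{j-1,u}\|_u^2\le\frac un(u(1-u))^{-j}$. By \eqref{eq:CS}, the quantity in the lemma is therefore at most
\[
CV\int_I\Big[(1-\chi)^2+\frac1{\lambda_I}\Big(\frac{\chi'^2}{\bar r^2}+\frac{\chi^2}{\bar r^4}\Big)\Big]f\,dt .
\]
Put $\eta=\frac14\min\{1,\lambda_I^{-1/2}\}\asymp\lambda_I^{-1/2}$. If $r\ge1$ on $I$, let $\chi$ rise from $0$ to $1$ within distance $\eta$ of each end. The integral is then $O(\mu(I)(\eta+1/(\lambda_I\eta)))$, as required. Otherwise $I$ ends at $r=0$, and $f\asymp\mu(I)r$ on $I$. At that end we instead let $\chi$ vanish for $r\le\sqrt\eta/2$ and reach $1$ at $r=\sqrt\eta$. The same bound holds, because $\int_0^{\sqrt\eta}r\,dr\le\eta$ and $\int_{\sqrt\eta/2}^\infty r^{-3}dr=2/\eta$.
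\end{proof}

We use this to show that the degree distribution of a new vertex depends little on the positions of the others.

\begin{lemma}\label{lem:env}
Let $\mathbf X=(X_1,\dots,X_{n-1})$ consist of independent points with law $\mu$, and let
\[
Q_I(\mathbf X)=\int\one\{t_x\in I\}\,(1+u(t_x)\nabla)\prod_i(1+p(x,X_i)\nabla)\delta_0\;\mu(dx).
\]
Then $\E Q_I=\pi_I$ and $\E\|Q_I-\pi_I\|_I^2\lesssim\eps_I$.
\end{lemma}

\begin{proof}
Write $p_x=p(x,\cdot)\in L^2(\mu)$. Let $G_j(t)\in L^2(\mu^{\otimes j})$ be the average of $(p_x-u)^{\otimes j}$ over the points $x$ of type $t$. By \eqref{eq:hoeff} and orthogonality, $\E Q_I=\pi_I$ and
\[
\E\|Q_I-\pi_I\|_I^2=\sum_{j=1}^{n-1}\binom{n-1}j\Big\|\int_IG_j\psi_{j,u}f\,dt\Big\|_I^2 .
\]
For $x,x'$ of type $t$, put $v=\langle p_x,p_{x'}\rangle-u^2$ and $\dot v=\langle\partial_tp_x,\partial_tp_{x'}\rangle-u'^2$. By Lemma~\ref{lem:reg}, $|v|\le(1-c)u(1-u)$ and $|v|+|\dot v|\lesssim\langle p_x,p_{x'}\rangle+u^2$. The average of $\langle p_x,p_{x'}\rangle$ over the two angles is $u_2\ge u^2$. Now $|G_j|^2$ is the average of $v^j$. Also, $G_j'$ is a sum of $j$ terms, each of which has squared norm equal to the average of $v^{j-1}\dot v$. So Lemma~\ref{lem:smooth} applies with $V=Cj^2(1-c)^{j-1}u_2(t_I)/u(t_I)$. Summing over $j$ completes the proof.
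\end{proof}

\section{The distribution of a single degree}\label{sec:one}

We first show that the truncation has little effect on the law of one degree.

\begin{lemma}\label{lem:trunc}
We have $d_H^2(\Law_1,\pi_*)\lesssim1/M$.
\end{lemma}

\begin{proof}
We may assume that $\tau>1$. In the original model, a vertex of type $t\le T$ has degree law $b_{u(t)+\Delta(t)}$, where
\[
\Delta(t)=\int_T^R\hat p(t,t')\rho(R-t')\,dt'-\eps_0u(t).
\]
By \eqref{eq:h}, Lemma~\ref{lem:reg}(ii) and $\tau>\gamma$, we have $|\Delta|+|\Delta'|\lesssim(h(wW/L)+u)/N$. The top layer has mass $\asymp1/N$, so $u_2\gtrsim h(wW/L)^2/N$. Hence $\Delta^2+\Delta'^2\lesssim u_2/N\le u/N$.

Put $\tilde\pi_I=\int_Ib_{u+\Delta}f\,dt$, so that $\tilde\pi_I-\pi_I=\sum_{j\ge1}\binom nj\int_I\Delta^j\psi_{j,u}f\,dt$. Lemma~\ref{lem:smooth} applies to $G=\Delta^j$ with $V=j^2(C/N)^ju_2(t_I)/u(t_I)$. Thus
\[
\|\tilde\pi_I-\pi_I\|_I\lesssim\sqrt{\eps_I}\sum_{j\ge1}j\sqrt{C^j/j!}\lesssim\sqrt{\eps_I}.
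\]
So $\sum_I\tilde\pi_I$ has $\chi^2$-divergence $O(\sum_I\eps_I)=O(1/M)$ from $\pi_*$. Its total variation distance from $\Law_1$ is at most $\eps_0\le1/N$.
\end{proof}

\subsection{The cold regime $\beta>1$, $\tau>1$}

\begin{lemma}\label{lem:MP}
Let $\beta>1$ and $\tau>1$. Then $d_H^2(\Law_1,\MP(F))\lesssim1/M'$. If $N^{2\beta-2}=o(M)$, then $d_H^2(\Law_1,\MP(F))\asymp N^{2-2\beta}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trunc} we may replace $\Law_1$ by $\pi_*$. Put $\kappa=\min\{\beta-1,1-1/\tau\}$. Then $2\kappa<1+\kappa<\tau$ and $W/N\lesssim N^{-\kappa}$. Since $M\lesssim\min\{N,N^{2-2/\tau}\}$, we also have $N^{-2\kappa}+N^{-1}\lesssim1/M'$.

Here $C_\beta=\frac2\pi\int_0^\infty(1+y^\beta)^{-1}dy=2/(\beta\sin(\pi/\beta))$, and
\begin{equation}\label{eq:h2}
h(x)-C_\beta x=\frac2\pi\int_0^\infty\frac{\vartheta(y)\,dy}{1+(y/x)^\beta},\qquad\vartheta(y)=\frac{\one\{y<1\}}{\sqrt{|1-y^2|}}-1 .
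\end{equation}
As $1+z^\beta\ge z^{1+\kappa}$, this difference is $O(x^{1+\kappa})$ for all $x>0$. Define
\[
\lambda_0(w)=N\tau\int_1^\infty h(wy/L)y^{-\tau-1}dy .
\]
A change of variable shows that $w\lambda_0'(w)=\tau\lambda_0(w)-\tau Nh(w/L)$. Since $K=\nu C_\beta\tau/(\tau-1)$, we obtain
\begin{equation}\label{eq:l0}
\lambda_0(w)=Kw\big(1+O((w/N)^\kappa)\big),\qquad\lambda_0'(w)=K\big(1+O((w/N)^\kappa)\big).
\end{equation}
Under $\mu$ the weight has density $\tau w^{-\tau-1}(1+O(w/N))$ on $[1,W]$. The range $y>W$ contributes $O(wW/N)$ to $\lambda_0(w)$. So Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:nu}
nu(t)=\lambda_0(w)(1+O(W/N)),\qquad t\le T .
\end{equation}

We pass from $\pi_*$ to $\MP(F)$ in three steps, measuring each by $d_H^2$. First we replace $\Bin(n,u)$ by $\Po(nu)$. Their total variation distance is at most $u$ (Barbour and Hall~\cite{BH}), so the cost is $O(1/N)$.

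Next we replace $nu(t)$ by $\lambda_1(w)=K\lambda_0(w)/\lambda_0(1)$, a relative change of $O(N^{-\kappa})$. We have $d_H^2(\Po(x),\Po(y))\le(\sqrt x-\sqrt y)^2$ and the weight has bounded mean. So the cost is $O(N^{-2\kappa})$.

Finally we replace the law of $\lambda_1(w)$ by $F$. By \eqref{eq:l0}, its density with respect to $F$ at the point $\lambda_1(w)$ is $1+O((w/N)^\kappa)$. Its support $[K,\lambda_1(W)]$ misses a set of $F$-measure $O(1/N)$. As $2\kappa<\tau$, the cost is $O(N^{-2\kappa}+N^{-1})$. This proves the upper bound.

Now let $N^{2\beta-2}=o(M)$. Then $\kappa=\beta-1<1-1/\tau$, so $\beta<\min\{2,\tau\}$. By \eqref{eq:h2}, $x^{-\beta}(h(x)-C_\beta x)$ tends to $\frac2\pi\int\vartheta(y)y^{-\beta}dy$ as $x\to0$. This limit is negative, because $\int\vartheta(y)y^{-2}dy=0$ and $\vartheta(y)(y^{-\beta}-y^{-2})<0$ for $y\ne1$. Hence $N^{\beta-1}(\lambda_0(w)-Kw)$ is $O(w^\beta)$ and converges to $-K'w^\beta$ for some $K'>0$. By \eqref{eq:nu} and dominated convergence,
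\[
\pi_*(0)-\MP(F)(0)=\int_1^\infty(e^{-\lambda_0(w)}-e^{-Kw})\tau w^{-\tau-1}dw+O(W/N)\asymp N^{1-\beta}.
\]
The lower bound follows, since $d_H\ge\dtv/\sqrt2$.
\end{proof}

\subsection{The remaining regimes}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We work in the original model. Let $\bar\lambda(t)$ be the expected degree of a vertex of type $t$. The type $t_1$ converges to $\mathcal T$ in total variation. Also $\bar\lambda(t)\gtrsim\Lambda\to\infty$, so $D_1/\bar\lambda(t_1)\to1$ in probability. It remains to evaluate $\bar\lambda(t)$ for fixed $t$.

If $\tau\ge\gamma$, then $N^{1-\tau}=o(\Lambda)$ by \eqref{eq:orders}. So weights $w'>L/\omega$ contribute $o(\Lambda)$ when $\omega\to\infty$ slowly enough. Uniformly over the other weights, $\hat p(t,t')\sim w^\gamma\hat p(0,t')$ by Lemma~\ref{lem:kernel} and \eqref{eq:h}. Thus $\bar\lambda(t)/\bar\Lambda\to e^{\gamma t/2}$, which gives the first assertion.

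Let $\tau<\gamma$. For fixed $t,r',\theta$ we have $L^\tau\rho(r')\to\tau\sinh(\tau r'/2)$ and $e^{d-R}\to e^{-t}(\cosh r'-\sinh r'\cos\theta)$. Moreover $L^\tau\rho(r')\hat p(t,R-r')\lesssim w^\gamma e^{(\tau-\gamma)r'/2}$. Dominated convergence gives $L^\tau\bar\lambda(t)/N\to\Upsilon(t)$. By \eqref{eq:orders}, $\Upsilon(t)\asymp e^{\tau t/2}$, which gives the order of the tail.
\end{proof}

\section{Asymptotic independence of degrees}\label{sec:indep}

We write $\KL$ for relative entropy and $H$ for Shannon entropy.

\begin{theorem}\label{thm:KL}
In the truncated model, for $m\le N/2$,
\[
\KL\big((D_1,\dots,D_m)\,\big\|\,\pi_*^{\otimes m}\big)\lesssim\frac mM+\Big(\frac mM\Big)^2 .
\]
\end{theorem}

This implies Theorem~\ref{thm:all}(i). Indeed, if $m=o(M)$, then Pinsker's inequality and Lemma~\ref{lem:trunc} give $\dtv(\Law_m,\Law_1^{\otimes m})\le1/a+o(1)$, and $a$ is arbitrary. The rest of this section proves Theorem~\ref{thm:KL}.

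Let $\ell_i$ be the layer of vertex $i$, the layers being ordered by type. Put $S=\{1,\dots,m-1\}$ and $B=\{m,\dots,N\}$. For a layer $I$, let $S_I=\{i\in S:\ell_i\ge I\}$, and let $\mathcal G_I$ be the $\sigma$-field generated by $(\ell_i)_{i\in S}$ and $(D_i)_{i\in S_I}$. Define
\[
Z_I(k)=\Pr[\ell_m=I,\ D_m=k\mid\mathcal G_I],\qquad\text{so that}\quad\E Z_I=\pi_I .
\]

\begin{lemma}\label{lem:chain}
The relative entropy in Theorem~\ref{thm:KL} is at most $m\sum_I\big(\E\|Z_I\|_I^2-\mu(I)\big)$.
\end{lemma}

\begin{proof}
Recording the layers as well can only increase the relative entropy. As the layers are independent, it then equals $\sum_{i\le m}H(D_i\mid\ell_i)-H(D_1,\dots,D_m\mid\boldsymbol\ell)$, where $\boldsymbol\ell=(\ell_1,\dots,\ell_m)$. Given $\boldsymbol\ell$, apply the chain rule in order of decreasing layer. Since conditioning reduces entropy,
\[
H(D_1,\dots,D_m\mid\boldsymbol\ell)\ge\sum_{i\le m}H\big(D_i\mid\boldsymbol\ell,\ (D_j:j\le m,\ j\ne i,\ \ell_j\ge\ell_i)\big).
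\]
The terms on the right are equal by symmetry. With $z_I=\sum_kZ_I(k)$, the relative entropy is thus at most
\[
m\sum_I\E\Big[\sum_kZ_I(k)\log\frac{Z_I(k)}{\pi_I(k)}-z_I\log\frac{z_I}{\mu(I)}\Big].
\]
The subtracted term has non-negative mean by Jensen's inequality. Now use $\log x\le x-1$.
\end{proof}

Fix a layer $I$. For $v\in B$, let $A_v$ be the set of its neighbours in $S_I$. The \emph{record} of $v$ consists of $A_v$, the angle $\theta_v$, and the indicator of $\ell_v\le I$. Let $\mathcal H$ be generated by the positions $X_S$ of the vertices of $S$, the edges inside $S$, and all the records. Then $\mathcal G_I\subseteq\mathcal H$. Given $X_S$, the pairs consisting of $X_v$ and the record of $v$ are independent and identically distributed. In particular, the points $X_v$, $v\in B$, are independent given $\mathcal H$.

For $v\in B$ and $i\ne v$, put $P_{vi}=\one\{i\in A_v\}$ if $i\in S_I$, and $P_{vi}=p(X_v,X_i)$ otherwise. Given $\mathcal H$ and all positions, $D_v$ has law
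\[
q_v=\prod_{i\ne v}(1+P_{vi}\nabla)\delta_0 .
\]
Let $g_v=\one\{t_v\in I\}q_v$. The variables generating $\mathcal G_I$ are invariant under permutations of $B$, so $Z_I=\E\big[|B|^{-1}\sum_{v\in B}g_v\mid\mathcal G_I\big]$. By Jensen's inequality, for distinct $v,z\in B$,
\begin{equation}\label{eq:split}
\E\|Z_I\|_I^2\le\frac2N\,\E\big\|\E[g_v\mid\mathcal H]\big\|_I^2+\E\big\langle\E[g_v\mid\mathcal H],\E[g_z\mid\mathcal H]\big\rangle_I .
\end{equation}

Let $q_{v,i}$ be the product $q_v$ with the factor $i$ omitted, and define the function
\[
U_{v,i}=\one\{t_v\in I\}\Big((1+u(t_v)\nabla)q_{v,i}+\sqrt{\lambda_I}\,|\nabla q_{v,i}|\Big).
\]
Given $X_v$, the variables $P_{vi}$ are independent with mean $u=u(t_v)$. All have variance at most $u(1-u)$, and those with $i\in B$ have variance at most $(1-c)u(1-u)$. As $|B|\ge N/2$ and $\lambda_I\gtrsim1$, Lemma~\ref{lem:bern} applies, and
\begin{equation}\label{eq:U}
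g_v\lesssim U_{v,i}\ \text{ pointwise},\qquad\E\big[\|U_{v,i}\|_{u(t_v)}^2\mid X_v\big]\lesssim\one\{t_v\in I\}.
\end{equation}

The first claim says that a record reveals little about the type of its vertex.

\begin{claim}\label{clm:diag}
$\E\|\E[g_v\mid\mathcal H]\|_I^2\lesssim\mu(I)+me_I$.
\end{claim}

\begin{proof}
Let $p_i(t)$ be the connection probability between $X_i$ and the point with type $t$ and angle $\theta_v$. On the event $\ell_v\le I$, the conditional density of $t_v$ given $\mathcal H$ is $\varphi f$ on $[0,\sup I]$, where
\[
\varphi(t)=\frac{\Pi(t)}{\int_0^{\sup I}\Pi(t')f(t')\,dt'},\qquad\Pi(t)=\prod_{i\in A_v}p_i(t)\prod_{i\in S_I\setminus A_v}(1-p_i(t)).
\]
This density is unchanged if we also condition on all positions other than $X_v$. Doing so, and applying Jensen's inequality and \eqref{eq:CS}, we get
\begin{equation}\label{eq:diag}
\E\big\|\E[g_v\mid\mathcal H]\big\|_I^2\le\E\big[\|g_v\|_{u(t_v)}^2\,\varphi(t_v)\big].
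\end{equation}

Suppose that $t_v\in I$, and put
\[
\Xi=\sum_{i\in S}\Xi_i,\qquad\Xi_i=\one\{i\in A_v\}+\one\{i\in S_I\}p(X_v,X_i).
\]
By Lemma~\ref{lem:reg}(ii), $|(\log\Pi)'|\lesssim\Xi$ on $I$. Restricting the integral in the definition of $\varphi$ to the points of $I$ within $1/(1+\Xi)$ of $t_v$, and using \eqref{eq:f}, we obtain $\varphi(t_v)\lesssim(1+\Xi)/f(t_v)$. If $\Xi$ is below a small constant, then $A_v=\emptyset$, and $\Pi(t)\ge1-\sum_ip_i(t)\ge1/2$ for all $t\le\sup I$ by Lemma~\ref{lem:kernel}. In that case $\varphi(t_v)\lesssim1$. So in all cases
\[
\varphi(t_v)\lesssim1+\Xi/f(t_v).
\]
Given $X_v$, the variable $\Xi_i$ is independent of $U_{v,i}$ and has mean $O(e_I)$. By \eqref{eq:U}, the right-hand side of \eqref{eq:diag} is at most $C\int_I(1+me_I/f)f\,dt\lesssim\mu(I)+me_I$.
\end{proof}

\begin{claim}\label{clm:off}
$\E\langle\E[g_v\mid\mathcal H],\E[g_z\mid\mathcal H]\rangle_I-\mu(I)\lesssim\eps_I+e_I/\sqrt\Lambda$.
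\end{claim}

\begin{proof}
Given $\mathcal H$, draw an independent copy $(X_i')_{i\in B}$ of $(X_i)_{i\in B}$, and put $X_i'=X_i$ for $i\in S$. In this proof, a prime marks a quantity computed from this copy. The expectation in the claim equals $\E\langle g_v,g_z'\rangle_I$. Given $X_S$, the triples consisting of $X_i$, $X_i'$ and the record of $i$ are independent for $i\in B$, and each of $X_i$, $X_i'$ has law $\mu$.

We first neglect the possible edge between $v$ and $z$. Let
\[
\bar g_v=\one\{t_v\in I\}(1+u(t_v)\nabla)q_{v,z},\qquad\bar g_z'=\one\{t_z'\in I\}(1+u(t_z')\nabla)q_{z,v}' .
\]
Condition on $\mathbf X=(X_i)_{i\ne v,z}$ and $\mathbf X'=(X_i')_{i\ne v,z}$. Then $\bar g_v$ and $\bar g_z'$ are independent, with means $Q_I(\mathbf X)$ and $Q_I(\mathbf X')$. Since $\|\pi_I\|_I^2=\mu(I)$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:env} give
\[
\E\langle\bar g_v,\bar g_z'\rangle_I-\mu(I)=\E\langle Q_I(\mathbf X)-\pi_I,Q_I(\mathbf X')-\pi_I\rangle_I\lesssim\eps_I .
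\]

It remains to compare $g_vg_z'$ with $\bar g_v\bar g_z'$. Both vanish unless $t_v,t_z'\in I$. In that case the records force $t_v',t_z\le\sup I$. Let $p^*$ be $u(t_I)$ plus the connection probability of the two points of type $t_I$ with angles $\theta_v,\theta_z$. By Lemma~\ref{lem:kernel}, $p(X_v,X_z)$ and $p(X_v',X_z')$ are $O(p^*)$. Now $g_v-\bar g_v=(p(X_v,X_z)-u(t_v))\nabla q_{v,z}$, and similarly for $g_z'-\bar g_z'$. Hence, pointwise,
\begin{align*}
|g_vg_z'-\bar g_v\bar g_z'|&\lesssim\frac{p^*}{\sqrt{\lambda_I}}\,U_{v,z}U_{z,v}'\\
&\le\frac{p^*}{\sqrt{\lambda_I}}\Big(\frac{U_{v,z}^2}{b_{u(t_v)}}\one\{t_z'\in I\}b_{u(t_z')}+\frac{(U_{z,v}')^2}{b_{u(t_z')}}\one\{t_v\in I\}b_{u(t_v)}\Big).
\end{align*}
The point $X_z'$ is independent of $(X_v,U_{v,z})$. Averaging over it turns $p^*\one\{t_z'\in I\}b_{u(t_z')}$ into $(u(t_I)+\hat p(t_I,t_I))\pi_I$. The second term is symmetric. Divide by $\pi_I(k)$, sum over $k$ and use \eqref{eq:U}. The total is at most
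\[
C\mu(I)\lambda_I^{-1/2}\big(u(t_I)+\hat p(t_I,t_I)\big)\lesssim\eps_I+e_I/\sqrt\Lambda,
\]
since $u\le u_2/u$ and $\mu(I)\hat p(t_I,t_I)\lesssim e_I$.
\end{proof}

Insert the two claims into \eqref{eq:split}. By Lemmas~\ref{lem:chain} and~\ref{lem:orders}, the relative entropy is at most
\[
Cm\Big(\frac1N+\frac{m\Gamma}{N\Lambda}+\frac1M\Big).
\]
Finally $1/N\le\Gamma/\Lambda^2$, so $\Gamma/(N\Lambda)\lesssim M^{-2}$. This proves Theorem~\ref{thm:KL}. \qed

\section{Correlations at and above the threshold}\label{sec:corr}

In this section we prove parts (ii) and (iii) of Theorem~\ref{thm:all}. Note that $M=o(N)$ unless $\beta>1$ and $\tau>2$.

\subsection{The case $M=o(N)$}

We use a statistic that measures the lower edge of the degree distribution. Put
\[
s=\min\{1,\Lambda^{-1/2}\},\qquad\sigma=\frac{\sqrt\Gamma}\Lambda,\qquad\phi(k)=\frac1{1+e^{s(k-\Lambda)}},\qquad\Phi=\frac1N\sum_{i=1}^N\phi(D_i).
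\]
Then $s^2\Lambda\asymp1$ and $\sigma^2\asymp s/M$. Let $D_i^-$ be the degree of $i<N$ after vertex $N$ is deleted. Lemma~\ref{lem:reg}(iii) gives $\lambda(t)\ge\Lambda e^{ct}$, so
\[
\E[\phi(D_1^-)\mid t_1=t]\le\exp\big(s\Lambda-(1-e^{-s})(N-2)u(t)\big)\lesssim\exp\big(-c(e^{ct}-1)/s\big).
\]
Integrating over $t$, we get
\begin{equation}\label{eq:phi}
\E\Phi\le\E[w_1^\gamma\phi(D_1^-)]\lesssim s .
\end{equation}

The next lemma shows that $\Phi$ is spread out on the scale $\sigma$. Its proof is a discrete analogue of the integration by parts used in Malliavin calculus to exclude atoms.

\begin{lemma}\label{lem:anti}
For all real sequences $z_N$ and $\eta_N\to0$, we have $\Pr[|\Phi-z_N|\le\eta_N\sigma]\to0$.
\end{lemma}

\begin{proof}
Put $g(t)=h(w/L)/\Lambda$, so that $\int gf\asymp1/N$ and $N\int g^2f\asymp\sigma^2$. Let $\omega\to\infty$ slowly. Let $A$ be the interval $[\omega,\omega+1]$, $[T/3,2T/3]$ or $[T-\omega-1,T-\omega]$ according as $\tau>2\gamma$, $\tau=2\gamma$ or $\tau<2\gamma$. Put $\sigma_A^2=N\int_Ag^2f$. By \eqref{eq:orders}, $\sigma_A\gtrsim e^{-C\omega}\sigma$. If $\omega$ grows slowly enough, then
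\begin{equation}\label{eq:A}
\eta_N\sigma+\sqrt{s/N}+\sup_Ag=o(\sigma_A),\qquad g(0)=o(\inf_Ag),\qquad sN\Lambda\inf_Ag\to\infty .
\end{equation}
For the first relation we use $M=o(N)$ and the fact that the expected number of vertices in the top unit interval of $A$ tends to infinity. The second holds because $\inf A\to\infty$. For the third, $sN\Lambda g\asymp\sqrt\Lambda\,w^\gamma$ if $\tau>\gamma$, while $sN\Lambda g\gtrsim e^{-C\omega}\sqrt N$ on $A$ if $\tau\le\gamma$.

Write $\Phi=\Phi^--\Delta+\phi(D_N)/N$, where
\[
\Phi^-=\frac1N\sum_{i<N}\phi(D_i^-),\qquad\Delta=\frac1N\sum_{i\text{ adjacent to }N}\big(\phi(D_i^-)-\phi(D_i^-+1)\big)\ge0 .
\]
The variable $\Phi^-$ is independent of $t_N$. Since $\phi(k)-\phi(k+1)\le s\phi(k)$, the bounds \eqref{eq:h} and \eqref{eq:phi} give
\begin{equation}\label{eq:Dup}
\E[\Delta\mid t_N]\lesssim g(t_N).
\end{equation}
Conversely, for every $\eps>0$ there is $c_\eps>0$ such that, for large $N$,
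\begin{equation}\label{eq:Dlow}
\Pr[\Delta\ge c_\eps g(t_N)\mid t_N]\ge1-\eps\qquad\text{whenever }t_N\in A .
\end{equation}
To see this, consider the neighbours of $N$ of type at most $s$. Their number is binomial, with mean $\bar n\asymp sN\Lambda g(t_N)\to\infty$. Given that $i$ is such a neighbour and given its type, $D_i^-$ has law $\Bin(N-2,u(t_i))$, so $D_i^--\Lambda$ has second moment $O(s^{-2})$. The expected number of these neighbours with $|D_i^--\Lambda|>x/s$ is therefore $O(\bar n/x^2)$. For large $x=x(\eps)$, with probability at least $1-\eps$ there are at least $\bar n/2$ neighbours with $|D_i^--\Lambda|\le x/s$. Each contributes at least $c(x)s/N$ to $\Delta$, which proves \eqref{eq:Dlow}.

Choose $\delta=o(\sigma_A)$ such that $\eta_N\sigma+\sqrt{s/N}+\sup_Ag=o(\delta)$, and let $\Psi(x)$ be $x-z_N$ clipped to $[-2\delta,2\delta]$. Let $\tilde g=g\one_A-g_0\one_{[0,1]}$, where $g_0\asymp\int_Agf$ is chosen so that $\int\tilde gf=0$. Then $N\int\tilde g^2f\lesssim\sigma_A^2$. By symmetry and the Cauchy--Schwarz inequality,
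\[
N\,\E[\tilde g(t_N)\Psi(\Phi)]=\E\Big[\Psi(\Phi)\sum_i\tilde g(t_i)\Big]=O(\delta\sigma_A)=o(\sigma_A^2).
\]
Replacing $\Phi$ by $\Phi^--\Delta$ changes the left-hand side by at most $\E[|\tilde g(t_N)|\phi(D_N)]\lesssim\sigma_A\sqrt{s/N}=o(\sigma_A^2)$. Also $\E[\tilde g(t_N)\Psi(\Phi^-)]=0$. So the variable $Y=\Psi(\Phi^-)-\Psi(\Phi^--\Delta)\in[0,\Delta]$ satisfies $N\E[\tilde g(t_N)Y]=o(\sigma_A^2)$. By \eqref{eq:Dup} and \eqref{eq:A}, the negative part of $\tilde g$ contributes $O(Ng_0g(0))=o(\sigma_A^2)$. Hence
\[
N\,\E[g(t_N)\one\{t_N\in A\}Y]=o(\sigma_A^2).
\]
If $|\Phi^--z_N|\le\delta$, then $Y\ge\min\{\Delta,\delta\}$. By \eqref{eq:Dlow}, the left-hand side above is therefore at least $c_\eps\sigma_A^2\big(\Pr[|\Phi^--z_N|\le\delta]-\eps\big)$. As $\eps$ is arbitrary, $\Pr[|\Phi^--z_N|\le\delta]\to0$. Finally $\E|\Phi-\Phi^-|\lesssim1/N=o(\delta)$, and the lemma follows.
\end{proof}

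\begin{proof}[Proof of Theorem~\ref{thm:all}(iii)]
The hypothesis forces $M=o(N)$. Let $\Phi_m=m^{-1}\sum_{i\le m}\phi(D_i)$. By exchangeability, this is the mean of a sample drawn without replacement from the $N$ values $\phi(D_i)$. So $\E(\Phi_m-\Phi)^2\le\E\Phi/m\lesssim s/m=o(\sigma^2)$, and Lemma~\ref{lem:anti} holds for $\Phi_m$ too.

Under a product measure $Q$, the statistic $\Phi_m$ has some mean $z$ and variance at most $z/m$. Let $\omega\to\infty$ so slowly that $\omega\sqrt{s/m}=o(\sigma)$. Consider the event $\{|\Phi_m-z|\le\omega\sqrt{s/m}\}$ if $z\le\omega s$, and the event $\{\Phi_m\ge z/2\}$ otherwise. Its $Q$-probability tends to $1$ by Chebyshev's inequality, since $ms\gtrsim1$. Its probability in the truncated model tends to $0$, by Lemma~\ref{lem:anti} in the first case and by \eqref{eq:phi} in the second. Thus $\dtv(\Law_m,Q)\ge1-1/a-o(1)$ for every sequence of product measures, and $a$ is arbitrary.
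\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii) when $M=o(N)$]
Take $a=2$ and $l=\lfloor\eps M/2\rfloor$. Constants may now depend on $\eps$. Mark each vertex $i$ independently with probability $\phi(D_i)$, and let $\tilde\Phi$ be the fraction of the $N$ vertices that are marked. Then $\E(\tilde\Phi-\Phi)^2\lesssim s/N=o(\sigma^2)$. Let $z_1\le z_2$ be the lower and upper quartiles of $\tilde\Phi$ in the truncated model. Lemma~\ref{lem:anti} gives $z_2-z_1\gtrsim\sigma$, and \eqref{eq:phi} gives $z_2\lesssim s$.

The Bernoulli laws with means $z_1,z_2$ thus have $d_H^2\gtrsim\sigma^2/s\asymp1/l$. Hence $\dtv(\Bin(l,z_1),\Bin(l,z_2))\gtrsim1$. Their likelihood ratio is monotone, so for some $j$ the decreasing function $P(z)=\Pr[\Bin(l,z)\le j]$ satisfies $P(z_1)-P(z_2)\gtrsim1$.

We return to the original model. There each of the events $\tilde\Phi\le z_1$ and $\tilde\Phi\ge z_2$ has probability at least $1/8$, so $\Var P(\tilde\Phi)\gtrsim1$. Let $\mathcal E_1$ and $\mathcal E_2$ be the events that at most $j$ vertices are marked in $\{1,\dots,l\}$ and in $\{l+1,\dots,2l\}$, respectively. By a theorem of Diaconis and Freedman~\cite[Theorem 4]{DF}, the laws of $k$ draws with and without replacement from an urn of $N$ balls of two colours are within total variation distance $4k/N$. Conditioning on $\tilde\Phi$, we obtain
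\[
\Pr[\mathcal E_1\cap\mathcal E_2]-\Pr[\mathcal E_1]\Pr[\mathcal E_2]=\Var P(\tilde\Phi)+O(l/N)\gtrsim1 .
\]
The left-hand side would vanish if the degrees had a product law $Q$, so it is at most $3\,\dtv(\Law_m,Q)$.
\end{proof}

\subsection{The case $\beta>1$, $\tau>2$}

Here $M=N$, and only part (ii) needs proof. We work in the original model. In it $\hat p(t,t')\lesssim ww'/N$, and the weights have a bounded moment of some order greater than $2$. Let $l=\lfloor\eps N/2\rfloor$, and let $\Sigma_1$ and $\Sigma_2$ be the sums of the degrees over $\{1,\dots,l\}$ and $\{l+1,\dots,2l\}$. Let $I_{ij}$ be the edge indicators. Two indicators with exactly one common vertex have covariance $\Var\E[I_{12}\mid X_1]\ge0$, and those with no common vertex are independent. So $\Cov(D_1,D_2)\ge\Var I_{12}\gtrsim1/N$, and
\begin{equation}\label{eq:cov}
\Cov(\Sigma_1,\Sigma_2)\gtrsim\eps^2N .
\end{equation}

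\begin{claim}
The variables $(\Sigma_1-\E\Sigma_1)^2/N$ are uniformly integrable.
\end{claim}

\begin{proof}
Write $\Sigma_1=\sum_{i<j}a_{ij}I_{ij}$ with $a_{ij}\in\{0,1,2\}$, and $I_{ij}=\hat p(t_i,t_j)+J_{ij}$. By the Hoeffding decomposition, the centred version of $\sum a_{ij}\hat p(t_i,t_j)$ is a sum of $N$ independent centred terms of size $O(w_i)$, plus a remainder of variance $O(1)$. By the Marcinkiewicz--Zygmund inequality, this sum divided by $\sqrt N$ has a bounded moment of order greater than $2$.

Given the types, a product of variables $J_{ij}$ has mean zero if some vertex occurs in exactly one factor, as one sees by averaging over its angle. In particular the $J_{ij}$ are uncorrelated. So the terms of $\sum a_{ij}J_{ij}$ with $\max\{t_i,t_j\}>x$ contribute variance $O(Ne^{-cx})$.

For fixed $x$, the sum of the other terms has fourth moment $O(N^2)$. Indeed, four pairs with a non-zero contribution form a multigraph with at most two components. If it has $k$ vertices, then it has a spanning forest with at least $k-2$ edges. The edges of a forest are independent given the types, and $|J_{ij}|\le1$, so the contribution is $O(N^{2-k})$. There are $O(N^k)$ such choices.

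Thus $(\Sigma_1-\E\Sigma_1)/\sqrt N$ is the sum of a variable with a bounded moment of order greater than $2$ and a variable whose second moment can be made arbitrarily small.
\end{proof}

Suppose that the distance from $\Law_m$ to some product measure tends to $0$ along a subsequence. Then bounded functions of $\Sigma_1$ and $\Sigma_2$ are asymptotically uncorrelated. By the claim, $\Cov(\Sigma_1,\Sigma_2)=o(N)$ along the subsequence, contradicting \eqref{eq:cov}. This completes the proof of Theorem~\ref{thm:all}. \qed

\subsection{Proof of Theorem~\ref{thm:cold}}

If $m=o(M')$, the distance tends to $0$ by Theorem~\ref{thm:all}(i) and Lemma~\ref{lem:MP}. If $M'\asymp M$, the other assertions follow from Theorem~\ref{thm:all}(ii) and (iii). Otherwise $M'=N^{2\beta-2}=o(M)$. The distance is non-decreasing in $m$, so for the lower bounds we may assume that $m=o(M)$. Theorem~\ref{thm:all}(i) then allows us to replace $\Law_m$ by $\Law_1^{\otimes m}$. The assertions follow because $m\,d_H^2(\Law_1,\MP(F))\asymp m/M'$ by Lemma~\ref{lem:MP}. \qed

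\section{Conclusions and open questions}

For every fixed choice of the parameters of the binomial model, we have found the sample size at which the degrees cease to be asymptotically independent. In the sparse cold regime we have also found the exact range of the joint mixed Poisson approximation.

Some questions remain. What is the limit of the total variation distance when $m/M$ tends to a positive constant? Does the first column of the table also give the threshold for the disc model? Our proof does not cover that model, because Lemma~\ref{lem:reg} relies on the temperature being positive. Finally, does the formula $\Lambda^{3/2}/\Gamma$ remain valid when $\beta$ or $\tau$ tends to $1$ with $N$?

\end{document}
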